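\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\def\o{\otimes}
\def\|{\,|\,}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\L{\mathcal{L}}
\def\J{\mathcal{J}}
\def\R{\mathcal{R}}

\begin{document}

\title{Galois theory for finite depth extensions of simple rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Nikshych-Vainerman Galois theory of finite depth subfactors to Frobenius extensions $B \| C$ of simple algebras over any field, as proposed by Kadison. We assume only finite depth and finite dimensional higher centralizers. We prove that every subquotient of a tensor power of ${}_CB_C$ is finite projective on both sides, and that these bimodules generate a finite tensor category. The simple intermediate rings then correspond to coideal subrings of a finite dimensional Hopf algebroid. For an irreducible extension every intermediate ring is simple, and the correspondence has no side conditions. The index obeys Jones' restriction, and every finite tensor category occurs. The main step is a theorem of independent interest: an action of a finite tensor category on the modules over an arbitrary algebra preserves finite length.
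\end{abstract}
\maketitle

\section{Introduction}

A subfactor of finite index and finite depth is governed by a finite dimensional quantum groupoid, whose coideal subalgebras classify the intermediate subfactors \cite{NV}. At the end of \cite[Section 6]{K1}, Kadison raises the problem of a full algebraic version of this theory for Frobenius extensions of simple algebras of any finite depth. The correspondence obtained in \cite{K1,K2} concerns a depth two extension $A \| C$ in which $C$ is a division ring and $A$ maps to a division ring. Under a flatness hypothesis, it matches the intermediate division rings of depth three with those coideal subrings of $\End {}_CA_C$ that satisfy a projectivity and a simplicity condition.

We treat the problem for simple algebras over any field, without chain conditions, involution, trace or separability. Let $B \| C$ be a Frobenius extension of simple algebras of finite depth. We assume that the centralizers of $C$ in the Jones tower are finite dimensional. This holds for subfactors, and it is automatic if $C$ is central and either noetherian or stably finite (Lemma~\ref{lem-rank}). Our results are the following.
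\begin{enumerate}
\item The subquotients of finite sums of the $C$-bimodules $B \o_C \cdots \o_C B$ are finite projective on both sides, and form a finite tensor category (Theorems~\ref{th-cat} and~\ref{th-sub}).
\item $B$ embeds in a simple depth two Frobenius extension $A$ of $C$, and $D \mapsto \End {}_CA_D$ is a bijection from the simple intermediate rings of $A \| C$ to the $S$-simple left coideal subrings of the finite dimensional Hopf algebroid $S = \End {}_CA_C$ (Theorem~\ref{th-Gal}).
\item If $B \| C$ is irreducible, this restricts to a bijection between \emph{all} rings from $C$ to $B$ and \emph{all} left coideal subrings containing $\End {}_CA_B$ (Theorem~\ref{th-irr}).
\item The index of $B \| C$ lies in $\{4\cos^2(\pi/n) : n \geq 3\} \cup [4,\infty)$, and every finite tensor category arises as in (1) (Theorems~\ref{th-index} and~\ref{th-real}).
\end{enumerate}

The difficulty lies in (1). For subfactors, a sub-bimodule is detected in a higher centralizer by its orthogonal projection. Over a general simple ring a sub-bimodule need not be a summand, and there is no evident reason for it to be finitely generated or projective. We obtain these properties from Theorem~\ref{th-length}: if a finite tensor category acts on the modules over any algebra, then $X \o L$ has finite length for every simple module $L$. The finiteness of the category matters here, since Stafford found a simple module over $\mathfrak{sl}_2 \times \mathfrak{sl}_2$ whose tensor product with a finite dimensional module has infinite length \cite{St}.

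Section~2 fixes the definitions. In Section~3 we build a finite tensor category out of kernels and cokernels of maps between tensor powers. In Section~4 we prove the finite length theorem and deduce that this category contains all sub-bimodules of its objects. Section~5 establishes the Galois correspondence, which as in \cite{K1} factors through a Jacobson-Bourbaki correspondence. Section~6 treats the index and the converse of (1).

\subsection{Historical remarks}
Depth two was carried over from subfactors to Frobenius extensions with a Markov trace in \cite{KN}, and to all ring extensions in \cite{KS}. That a Frobenius extension of finite depth embeds in one of depth two is shown in \cite{K2}. Galois correspondences without chain conditions were obtained by Masuoka and Yanai for outer actions of finite dimensional pointed Hopf algebras on prime algebras \cite{MY}, continuing Kharchenko's theory, and by Izumi for simple $C^*$-algebras \cite{I}. The proofs there use the coradical filtration and positivity respectively. For a finite group of automorphisms Theorem~\ref{th-length} is classical Clifford theory, and for rings graded by a finite group it goes back to Grzeszczuk \cite{G}.

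Several of our tools have forerunners. Recovering an abelian tensor category from objects that split all morphisms is an idea of \cite{BEO}. Proposition~\ref{prop-prime} is a ring-theoretic form of the theorem of Coulembier, Stroi\'nski and Zorman that an algebra without nilpotent ideals in a finite tensor category is exact \cite{CSZ}, which extends a theorem of Skryabin \cite{Sk}. We include a short proof, based on a rank count in the spirit of those papers, because our unit object may have non-scalar endomorphisms. The slopes in Section~4 are modelled on those of Harder and Narasimhan. Section~6 uses reflections as in \cite{DRS}, and the infinite tensor power construction familiar in the unitary case \cite{HY}.

\section{Definition and first properties of bimodules of finite type}

Fix a field $k$. Rings are unital $k$-algebras, and $k$ acts centrally on all bimodules. The letter $C$ always denotes a simple ring, and the tensor product of $C$-bimodules over $C$ is written $\o$. The identity map of an object is denoted by the name of the object. We write $M^C$ for the set of elements of a bimodule $M$ commuting with $C$, and $\add M$ for the class of summands of finite sums of copies of $M$.

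A $C$-bimodule $X$ is \emph{finite projective} if it is finitely generated projective on each side. If $X \neq 0$ it is then a generator on each side, since $C$ is simple, so that $X \o -$ and $- \o X$ are exact and faithful. Put $X^* = \Hom(X_C,C_C)$ and ${}^*X = \Hom({}_CX,{}_CC)$. The functors $X^* \o -$ and ${}^*X \o -$ are respectively left and right adjoint to $X \o -$.

We recall some facts about an additive category with split idempotents and finite dimensional hom-spaces. A morphism $f$ is \emph{radical} if no composite $afb$ is the identity of a nonzero object. The radical morphisms form an ideal, which is nilpotent if there are only finitely many indecomposables. Every morphism is the direct sum of an isomorphism and a radical morphism, and the source of the isomorphism is unique up to isomorphism. We call $f$ \emph{split} if its radical part is zero, or equivalently if $f = fhf$ for some $h$.

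\begin{definition}
A nonzero finite projective $C$-bimodule $X$ is of \emph{finite type} if the category $\P = \add\{X^{\o n} : n \geq 0\}$ has finite dimensional hom-spaces, has finitely many indecomposables, and contains $X^*$ and ${}^*X$.
\end{definition}

Recall that $B \| C$ is a Frobenius extension if $B_C$ is finitely generated projective and $B^* \cong B$ as $C$-$B$-bimodules. This condition is left-right symmetric. The rings in the Jones tower $C \subseteq B \subseteq \End B_C \subseteq \cdots$ are then isomorphic, as $C$-bimodules, to the powers $B^{\o n}$. The spaces $(B^{\o n})^C$ are the \emph{higher centralizers}. The extension has \emph{finite depth} if
\begin{equation}
\label{eq: depth}
B^{\o (n+1)} \in \add B^{\o n} \quad \mbox{as $C$-bimodules, for some } n \geq 1.
\end{equation}
Each of the depth conditions in \cite{K1,K2,KS} implies (\ref{eq: depth}) by restriction of scalars.

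\begin{lemma}
\label{lem-rank}
Let $B \| C$ be a Frobenius extension of finite depth.
\begin{enumerate}
\item If the higher centralizers are finite dimensional, then ${}_CB_C$ is of finite type.
\item They are finite dimensional if the center of $C$ is finite over $k$ and there is no epimorphism $C^m_C \to C^{m+1}_C$ for any $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $B$ is self-dual, $\Hom(B^{\o a},B^{\o b}) \cong (B^{\o (a+b)})^C$. Together with (\ref{eq: depth}) and the Krull-Schmidt theorem this gives (1).

For (2), let $f_1,\ldots,f_m : B^{\o n} \to C$ be bimodule maps that are independent over the center of $C$. A proper sub-bimodule of the semisimple bimodule $C^m$ is killed by a nonzero bimodule map to $C$. Hence $(f_i): B^{\o n} \to C^m$ is onto, and $m$ is at most the number of generators of $B^{\o n}_C$. Finally, $\Hom(B^{\o n},C) \cong (B^{\o n})^C$.
\end{proof}

By a \emph{finite tensor category} we mean a $k$-linear rigid monoidal category with simple unit which, as a linear category, is equivalent to the finite dimensional modules over a finite dimensional algebra; cf.\ \cite{EGNO}. The endomorphism ring of the unit may be a finite extension of $k$.

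\section{Algebraic structure on the tensor powers}

In this section and the next, we fix a bimodule of finite type, with category $\P$. Brackets denote classes in the real vector space with basis the indecomposables of $\P$.

\begin{lemma}
\label{lem-reg}
There are a nonempty set $\Pi$ of indecomposables of $\P$, with direct sum $P$, real numbers $r_Q > 0$ for $Q \in \Pi$, and an additive and multiplicative function $d$, positive on the nonzero objects of $\P$, with the following properties.
\begin{enumerate}
\item $\sum_Q r_Q\, d(Q) = 1$, and for all $W \in \P$,
\begin{equation}
\label{eq: reg}
\sum_{Q \in \Pi} r_Q\, [Q \o W] = d(W) \sum_{Q \in \Pi} r_Q\, [Q].
\end{equation}
\item $\add P$ is the smallest nonzero class in $\P$ closed under sums, summands and tensoring by $\P$ on both sides. Moreover $P^* \cong P \cong {}^*P$.
\item $P \o g$ is a split epimorphism for every nonzero $g: Y \to C$ in $\P$.
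\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero $g: Y \to C$ is onto. Hence the composite $Y^{\o n} \to \cdots \to Y \to C$ of the maps $Y^{\o j} \o g$ is nonzero for all $n$, and some $Y^{\o j} \o g$ is not radical. Say $a(Y^{\o j} \o g)b$ is the identity of an indecomposable $Q$. Since $a(Y^{\o j} \o g) = (Q \o g)(a \o Y)$, we conclude that
\begin{equation}
\label{eq: some}
Q \o g \mbox{ is a split epimorphism for some indecomposable } Q.
\end{equation}

Let $X_1,\ldots,X_s$ be the indecomposables of $\P$ and $T$ their direct sum. Let $\Pi$ consist of the indecomposables that are summands of $T \o X_i$ for every $i$. The tensor product of the evaluations $X_i^* \o X_i \to C$ is onto and factors through each of them. Applying (\ref{eq: some}) to it gives a $Q$ that is a summand of every $Q \o X_i^* \o X_i$. So $\Pi$ is nonempty.

Left multiplication by $[T]$ preserves the span of $\Pi$, since $T \o T \in \add T$, and it acts there by a matrix with positive entries. Let $\tau$ be the Perron eigenvalue of this matrix, $r = \sum r_Q [Q]$ a positive eigenvector, and $\ell$ a positive eigenfunctional. Extend $\ell$ by zero to the other indecomposables. Then $\ell([T][X_i]) \geq \tau\, \ell([X_i])$, with equality exactly when $X_i \in \Pi$.

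For $W \neq 0$, the vector $y = r[W]$ is nonzero and nonnegative, and $[T]y = \tau y$. Applying $\ell$ shows that $y$ is supported on $\Pi$. Hence $y = d(W) r$ for some $d(W) > 0$. This equation makes $d$ additive and multiplicative, and rescaling $r$ gives (1).

By (\ref{eq: reg}), $\add (P \o W) = \add P$ for $W \neq 0$. This gives the first part of (2), and with (\ref{eq: some}) it gives (3). The two dualities are inverse anti-equivalences of $\P$ that reverse tensor products. So they preserve the smallest class in (2) and permute $\Pi$.
\end{proof}

By (2), the mirror image of this construction yields the same bimodule $P$.

\begin{lemma}
\label{lem-count}
Let $D$ be a ring and $\N$ a full category of $C$-$D$-bimodules with finite dimensional hom-spaces, closed under finite sums, summands and $P \o -$. Suppose $\N$ carries an additive function $d$, positive on nonzero objects, with $d(Q \o M) = d(Q)d(M)$ for $Q \in \Pi$. Then for each morphism $f$ of $\N$, the map $P \o f$ is the direct sum of an isomorphism and a morphism $g$ such that $P \o g$ is radical.
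\end{lemma}
\begin{proof}
Let $s(f)$ be the value of $d$ on the source of the invertible part of $f$, and put $\rho(f) = \sum_Q r_Q\, s(Q \o f)$. Both functions are additive on direct sums, and they agree on isomorphisms. By (\ref{eq: reg}), $\rho(Q \o f) = d(Q)\rho(f)$. If $g_Q$ is the radical part of $Q \o f$, then
$$ \rho(f) = \sum_Q r_Q\, \rho(Q \o f) = \sum_Q r_Q \bigl( s(Q \o f) + \rho(g_Q) \bigr) = \rho(f) + \sum_Q r_Q\, \rho(g_Q). $$
So every $\rho(g_Q)$ vanishes, which says that $P \o g_Q$ is radical. Take $g = \bigoplus_Q g_Q$.
\end{proof}

Let $\T$ be the full category of those $C$-bimodules $M$ for which $P \o M \in \add P$. It contains $\P$.

\begin{theorem}
\label{th-cat}
The category $\T$ consists of finite projective bimodules and is closed under kernels, cokernels, tensor products and duals. It is a finite tensor category, in which $P$ is a projective generator and an injective cogenerator. The function $d$ extends to $\T$; it is positive on nonzero objects, multiplicative and additive on exact sequences, and (\ref{eq: reg}) holds for all $W \in \T$.
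\end{theorem}
\begin{proof}
We first show that $P \o f$ is split for each morphism $f$ of $\P$. Let $g: Y \to Z$ be given by Lemma~\ref{lem-count}. If $g \neq 0$, its adjoint $h: Z^* \o Y \to C$ is nonzero, so $P \o h$ is a split epimorphism. But $P \o h$ factors through $P \o Z^* \o g$, which is radical because $P \o Z^* \in \add P$. Hence $g = 0$.

If $f$ is a morphism of $\T$, then $P \o f$ lies in $\P$. So $P \o P \o f$ is split, and therefore $P \o f$ is split. By flatness of $P$, the kernel and cokernel of $f$ lie in $\T$. Closure under $\o$ is clear. Since $P \o -$ is faithful and splits the short exact sequences of $\T$, hom-spaces are finite dimensional and objects have finite length in $\T$.

Put $d(M) = d(P \o M)/d(P)$. This is additive on exact sequences. With $r = \sum r_Q[Q]$ we have $d(P)\, r[M] = r[P \o M] = d(P \o M)\, r$, which gives (\ref{eq: reg}) and multiplicativity.

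The functors $\Hom(P^*,M) \cong \Hom(C,P \o M)$ and $\Hom(M,{}^*P) \cong \Hom(P \o M,C)$ are exact in $M \in \T$, so $P$ is projective and injective. The counit $P^* \o P \o M \to M$ is onto and the unit $M \to {}^*P \o P \o M$ is injective. So $P$ generates and cogenerates.

Thus $\T$ is the category of cokernels of morphisms in $\add P$. This description is left-right symmetric, so also $M \o P \in \add P$ for $M \in \T$. As $C_C$ is a summand of some $P^m_C$, the module $M_C$ is a summand of $(P \o M)^m_C$. Hence it is finitely generated projective, and so is ${}_CM$ by symmetry. If $M$ is the cokernel of a morphism $f$ in $\add P$, then $M^*$ and ${}^*M$ are the kernels of $f^*$ and ${}^*f$, and lie in $\T$.
\end{proof}

From (\ref{eq: reg}) and its mirror image we record that
\begin{equation}
\label{eq: add}
\add (P \o W) = \add P = \add (W \o P) \qquad (0 \neq W \in \T).
\end{equation}

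\section{A finite length theorem}

We do not yet know that a sub-bimodule of an object of $\T$ lies in $\T$. Until this is proved, a \emph{subobject} of an object of $\T$ means a subobject in $\T$.

\subsection{Marked objects and slopes}
A \emph{marking} of $N \in \T$ is a family of subobjects $U(Q) \subseteq Q \o N$, for $Q \in \add P$, such that $\alpha \o N$ maps $U(Q)$ into $U(Q')$ for every $\alpha: Q \to Q'$. Such a family is compatible with direct sums in $Q$. For a subobject $N' \subseteq N$ put
$$ w(N') = \sum_{Q \in \Pi} r_Q\, d\bigl( U(Q) \cap (Q \o N') \bigr). $$
Then $0 \leq w(N') \leq d(N')$. The \emph{slope} $\sigma(N) \in [0,1]$ of a nonzero marked object is the maximum of $w(N')/d(N')$ over its nonzero subobjects. The maximum exists because $d$ takes finitely many values on the subobjects of a given object.

A morphism $f$ between marked objects is \emph{marked} if each $Q \o f$ carries the one marking into the other. In that case exactness of $Q \o -$ gives
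\begin{equation}
\label{eq: sub}
w(N') \leq w(N' \cap \ker f) + w(f(N')).
\end{equation}
Applying this repeatedly, we see that if finitely many marked morphisms $N \to N_a$ have zero common kernel, then
\begin{equation}
\label{eq: max}
\sigma(N) \leq \max_a \sigma(N_a).
\end{equation}

For $W \in \T$ we mark $W \o N$ by $Q \mapsto U(Q \o W)$. Then $\beta \o N$ is marked for every $\beta: W \to W'$, and (\ref{eq: reg}) gives
\begin{equation}
\label{eq: mult}
w(W \o N') = d(W)\, w(N').
\end{equation}

\begin{lemma}
\label{lem-slope}
For nonzero $W \in \T$ and a nonzero marked object $N$, we have $\sigma(W \o N) \leq \sigma(N)$.
\end{lemma}
\begin{proof}
Put $\sigma_0 = \sigma(P \o N)$. Every $W$ embeds in some $P^m$, so $\sigma(W \o N) \leq \sigma_0$ for all nonzero $W$ by (\ref{eq: max}). It remains to show that $\sigma_0 \leq \sigma(N)$.

Choose $0 \neq N' \subseteq P \o N$ with $w(N') = \sigma_0\, d(N')$, and put $N'' = P^* \o N'$. Evaluation gives a marked morphism $f: P^* \o P \o N \to N$. Its restriction to $N''$ is adjoint to the inclusion of $N'$, so $f(N'') \neq 0$. By (\ref{eq: mult}), (\ref{eq: sub}) and the first paragraph with $W = P^* \o P$,
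$$ \sigma_0\, d(N'') = w(N'') \leq \sigma_0\, d(N'' \cap \ker f) + w(f(N'')). $$
Hence $w(f(N'')) \geq \sigma_0\, d(f(N''))$.
\end{proof}

\subsection{Actions on module categories}
Let $\M$ be the category of all modules over some $k$-algebra. Suppose that $\T$ acts on $\M$, by which we mean that $\M$ is a left module category whose action $(X,M) \mapsto X \o M$ is $k$-linear and exact in each variable. The main examples are the left $C$-modules and the $C$-bimodules. The right adjoint ${}^*X \o -$ of $X \o -$ is exact and preserves direct sums. So $X \o -$ preserves finitely generated projective modules, and hence finitely generated modules.

Fix a monomorphism $\iota: C \to J$ with $J \in \Pi$, and an integer $n$ with $(n+1)\, r_J > 1$. The next proposition is a substitute for the fact that a long sequence in a finite group has a consecutive block with product $1$.

\begin{prop}
\label{prop-return}
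Let $L_0,\ldots,L_n \in \M$ be simple, and let $\mu_j: L_j \to V_j \o L_{j-1}$ be nonzero, where $V_j \in \T$ and $1 \leq j \leq n$. For $l \geq i$ put $V_{li} = V_l \o \cdots \o V_{i+1}$, and let $\mu_{li}: L_l \to V_{li} \o L_i$ be the composite of the maps $\mu_j$. Then for some $i$, the map $\iota \o L_i: L_i \to J \o L_i$ is a sum of maps of the form
$$ (\alpha \o L_i) \circ \mu_{li} \circ c \qquad (l > i,\ \ \alpha: V_{li} \to J,\ \ c: L_i \to L_l). $$
\end{prop}
\begin{proof}
For $M \in \M$, the left exact functor $X \mapsto \Hom(X \o L_n,M)$ is represented by an ind-object $I(M)$ of $\T$, the internal hom. It is the union of its subobjects in $\T$. The functor $I$ is left exact. Adjunction gives $I(X \o M) \cong X \o I(M)$, naturally in both variables and compatibly with tensor products.

Let $N_n \subseteq I(L_n)$ be the copy of the unit object given by the identity of $L_n$. Going downward, choose $N_{j-1} \subseteq I(L_{j-1})$ in $\T$ such that $I(\mu_j)$ maps $N_j$ into $V_j \o N_{j-1}$. As $\mu_j$ is injective, we obtain monomorphisms $\nu_j: N_j \to V_j \o N_{j-1}$, and all $N_j$ are nonzero. Let $\nu_{li}: N_l \to V_{li} \o N_i$ be their composites, with $\nu_{ii}$ the identity.

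Give $N_i$ two markings. Let $U_i(Q)$ be the sum of the images of the maps $(\alpha \o N_i)\nu_{li}$ for all $l > i$ and $\alpha: V_{li} \to Q$. Define $U_i^+(Q)$ in the same way with $l \geq i$. Call the resulting slopes $\sigma_i$ and $\sigma_i^+$. For $l > i$ and $\alpha: V_{l,i+1} \to Q$ we have
$$ (Q \o \nu_{i+1})(\alpha \o N_{i+1})\, \nu_{l,i+1} = (\alpha \o V_{i+1} \o N_i)\, \nu_{li}. $$
So $\nu_{i+1}$ is a marked monomorphism from $(N_{i+1},U^+_{i+1})$ to $V_{i+1} \o (N_i,U_i)$. By (\ref{eq: max}) and Lemma~\ref{lem-slope}, $\sigma^+_{i+1} \leq \sigma_i$.

Suppose that, for every $i$, the subobject $U_i(J)$ meets the image of $\iota \o N_i$ trivially. For $N' \subseteq N_i$, the object $U_i^+(J) \cap (J \o N')$ then contains the direct sum of $U_i(J) \cap (J \o N')$ and the image of $\iota \o N'$. So $\sigma_i^+ \geq \sigma_i + r_J$ for $0 \leq i \leq n$. This gives $\sigma_0^+ \geq (n+1)r_J > 1$, which is impossible.

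Fix $i$ for which the intersection is nonzero. Let $Z \subseteq J \o L_i$ be the sum of the images of the maps $(\alpha \o L_i)\mu_{li}$ with $l > i$. Then $U_i(J) \subseteq I(Z)$. Since $I$ preserves finite intersections, $Z$ meets the image of $\iota \o L_i$, and so contains this simple module. Finally, the defining surjection onto $Z$ from a direct sum of copies of the $L_l$ splits. Lifting $\iota \o L_i$ through it gives the maps $c$.
\end{proof}

\begin{theorem}
\label{th-length}
If $L_0 \in \M$ is simple and $X \in \T$, then $X \o L_0$ has finite length. Each of its composition factors is the image of a map $Y \o L_0 \to Y' \o L_0$ with $Y,Y' \in \T$.
\end{theorem}
\begin{proof}
For simple modules write $L \preceq L'$ if $L'$ is a quotient of some $Y \o L$. By adjunction, this holds exactly when $L$ embeds in some $Y' \o L'$. The relation is a preorder. By Proposition~\ref{prop-return}, any chain with $n+1$ terms has two isomorphic terms. So there is a maximal $L \succeq L_0$. The set $\L$ of isomorphism classes of simple modules $L' \succeq L$ consists of mutually equivalent elements, and is therefore finite.

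\emph{Step 1: for $L' \in \L$ and $X \in \T$, the space $\Hom(L',X \o L)$ is finite dimensional over the division ring $K = \End L'$.}
Since $X \o L$ embeds in a module $X \o Y' \o L'$, and hence in some $(P \o L')^m$, it suffices to treat $H = \Hom(L',P \o L')$. Suppose $H_K$ is infinite dimensional. Choose a right $K$-linear map $\theta: \Hom(L',J \o L') \to K$ with $\theta(\iota \o L') = 1$. We pick nonzero $\mu_1,\ldots,\mu_n \in H$ in turn so that
$$ \theta\bigl( (\alpha \o L')\, \mu_{li} \bigr) = 0 \qquad \mbox{for all } i < l \mbox{ and } \alpha: P^{\o (l-i)} \to J. $$
This is possible because $\mu_{li} = (P \o \mu_{l-1,i})\mu_l$ is right $K$-linear in $\mu_l$, and $\alpha$ ranges over a finite dimensional $k$-space. So only finitely many $K$-linear conditions are imposed on $\mu_l$. Proposition~\ref{prop-return} now gives $\theta(\iota \o L') = 0$, a contradiction.

\emph{Step 2: if $M$ is a quotient of some $X \o L$, and $f: M \to L'$ is onto with $L'$ simple, then $L' \in \L$ and $P \o f$ is split.}
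The first claim is clear. It follows that $L$, and hence $M$, is a quotient of a module $Z \o L'$ with $Z \in \T$. Let $\phi: Z \o L' \to M \to L'$ be the resulting epimorphism, and let $\mu: L' \to {}^*Z \o L'$ be its adjoint. Apply Proposition~\ref{prop-return} with all $\mu_j = \mu$. As $\mu$ factors through ${}^*Z \o \phi$, each $\mu_{li}$ with $l > i$ factors through $V_{li} \o \phi$. Moreover
$$ (\alpha \o L')(V_{li} \o \phi) = (J \o \phi)(\alpha \o Z \o L'). $$
Hence $\iota \o L' = (J \o \phi) h$ for some $h$. Since $P$ is injective in $\T$, the map $P \o \iota$ has a left inverse $\pi: P \o J \to P$. The identity of $P \o L'$ therefore equals
$$ (\pi \o L')(P \o J \o \phi)(P \o h) = (P \o \phi)(\pi \o Z \o L')(P \o h). $$
So $P \o \phi$ has a right inverse, and so has $P \o f$.

\emph{Step 3.} Let $M \neq 0$ be a quotient of some $X \o L$. It is finitely generated, so it has a maximal submodule $M'$. By Step~2, $M/M' \in \L$ and
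$$ P \o M \cong (P \o M') \oplus (P \o (M/M')). $$
Now $P$ maps onto $C$, so $M'$ is a quotient of $P \o M'$, and hence of $P \o X \o L$. We may therefore repeat the argument with $M'$, unless it is zero.

Start from $M = X \o L$. Since $C$ embeds in $P$, after $m$ steps we find a direct sum of $m$ members of $\L$ inside $P \o X \o L$. By Step~1 and the finiteness of $\L$, the process stops. So $X \o L$ has finite length, with all composition factors in $\L$.

As $L_0$ embeds in some $Y' \o L$, it lies in $\L$, and we could have taken $L = L_0$. A composition factor $L'$ of $X \o L_0$ then satisfies $L_0 \preceq L' \preceq L_0$, which is the last assertion.
\end{proof}

\begin{theorem}
\label{th-sub}
Every sub-bimodule of an object of $\T$ lies in $\T$. Thus $\T$ is the category of all subquotients of objects of $\P$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th-length} to the category of $C$-bimodules and its simple object $L_0 = C$. Each $X \in \T$ has finite length as a bimodule. Its composition factors are images of morphisms of $\T$, so they lie in $\T$.

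If $0 \neq M \subseteq X$, choose a simple sub-bimodule $M_0 \subseteq M$. Then $X/M_0 \in \T$, and $M/M_0 \in \T$ by induction on the length of $X$. So $X/M \in \T$, and $M$ is the kernel of a morphism of $\T$.
\end{proof}

\section{A Galois correspondence for simple rings}

Throughout this section, $B \| C$ is a Frobenius extension of simple rings of finite depth, with finite dimensional higher centralizers. We use the category $\T$ and the bimodule $P$ attached to ${}_CB_C$.

\begin{prop}
\label{prop-prime}
Let $D \supseteq C$ be a prime ring with ${}_CD_C \in \T$. Then $D$ is simple. If $N$ is a $C$-$D$-bimodule lying in $\T$, then $P \o N \in \add (P \o D)$ as $C$-$D$-bimodules, and $N_D$ is finitely generated projective. The mirror statement holds for $D$-$C$-bimodules.
\end{prop}
\begin{proof}
Let $\N = \add(P \o D)$, a category of $C$-$D$-bimodules. Since $P$ generates $\T$, the bimodule $N$ is the cokernel of a morphism $f$ of $\N$. Let $g$ be given by Lemma~\ref{lem-count}. Extending by zero, we may write $g: Y \o D \to Z \o D$ with $Y,Z \in \add P$.

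Suppose $g \neq 0$, so that its adjoint $Z^* \o Y \o D \to D$ is nonzero. Put $W = D \o Z^* \o Y$. Tensoring the adjoint with $D$ and multiplying gives a map $h: W \o D \to D \o D \to D$, whose image is a nonzero ideal $I$. As $h$ factors through $D \o Z^* \o g$, the map $Q \o h$ is radical for every $Q \in \add P$. Now $I^m$ is the image of
$$ h \circ (W \o h) \circ \cdots \circ (W^{\o (m-1)} \o h). $$
After tensoring with $P$, this is a product of $m$ radical morphisms of $\N$. So $I^m = 0$ for large $m$, contrary to primeness.

Hence $g = 0$, the map $P \o f$ is split, and $P \o N \in \N$. The module $N_D$ is a summand of some $(P \o N)^m_D$, so it is finitely generated projective.

Finally, let $I$ be any ideal of $D$. By Theorem~\ref{th-sub} we may take $N = D/I$, so $I = eD$ for an idempotent $e$. Then $(1-e)DI = 0$, whence $I = 0$ or $e = 1$.
\end{proof}

We next construct a Galois closure of $B \| C$. Put
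\begin{equation}
Y = B \o P, \qquad A = \End Y_C \cong Y \o Y^*.
\end{equation}
The ring $A$ is Morita equivalent to $C$, hence simple. It lies in $\T$, and it contains $B$ as left multiplications. Recall from \cite{K1} that a tower $A \| D \| C$ is depth three if $A \o_D A \in \add A$ both as $A$-$C$-bimodules and as $C$-$A$-bimodules. The case $D = C$ is depth two.

\begin{lemma}
\label{lem-closure}
The extension $A \| C$ is Frobenius of depth two, and $A \| D \| C$ is depth three for every simple intermediate ring $D$. Moreover, $A$ is a projective generator of the category of $A$-$C$-bimodules lying in $\T$.
\end{lemma}
\begin{proof}
Both $B$ and $P$ are self-dual, so $Y^{**} \cong Y$ as $C$-bimodules. Thus $A^* \cong Y^{**} \o Y^* \cong A$ as $C$-$A$-bimodules, and $A \| C$ is Frobenius.

By (\ref{eq: add}), $\add Y^* = \add P = \add (Y^* \o P)$. Hence $\add A = \add (A \o P)$ as $A$-$C$-bimodules. Since $A \o P$ represents the exact faithful functor $M \mapsto \Hom({}_CP_C,{}_CM_C)$, the last assertion follows.

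By Theorem~\ref{th-sub} and Proposition~\ref{prop-prime}, ${}_DA_C \in \add(A \o P) \subseteq \add(D \o P)$. So $A \o_D A \in \add(A \o P) = \add A$ as $A$-$C$-bimodules. The argument on the other side is symmetric.
\end{proof}

We recall the depth two theory of \cite{KS}; see also \cite[Section 5]{K1}. Let $V = A^C$, and write $\lambda_a$ for left multiplication by $a \in A$. The algebra $S = \End {}_CA_C$ is a $V$-bimodule by $v \cdot \alpha \cdot v' = v\alpha(-)v'$, and it is projective on each side. It is a left bialgebroid over $V$. In terms of right depth two quasibases $\gamma_i \in S$ and $u_i \in (A \o A)^C$, its coproduct satisfies
\begin{equation}
\label{eq: cop}
\Delta(\alpha) = \sum_i \gamma_i \o_V \lambda_{u_i^1}\, \alpha\, \lambda_{u_i^2}, \qquad
\alpha\, \lambda_a = \lambda_{\alpha_{(1)}(a)}\, \alpha_{(2)}.
\end{equation}
For a Frobenius extension of depth two, $S$ is a Hopf algebroid \cite{BS}. In our case it is finite dimensional over $k$, as $A \in \T$.

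A \emph{left coideal subring} is a subring $\J \subseteq S$ containing $\lambda(V)$ such that $\Delta(\J) \subseteq S \o_V \J$. It is \emph{$S$-simple} if $0$ and $\J$ are its only ideals $\mathcal{I}$ with $\Delta(\mathcal{I}) \subseteq S \o_V \mathcal{I}$. Its ring of invariants is
$$ A^{\J} = \{ x \in A : \alpha(x) = \alpha(1)x \mbox{ for all } \alpha \in \J \}. $$

\begin{theorem}[Galois correspondence]
\label{th-Gal}
\begin{enumerate}
\item The maps $\J \mapsto \lambda(A)\J$ and $\R \mapsto \R \cap S$ are inverse bijections between the left coideal subrings of $S$ and the rings $\R$ with $\lambda(A) \subseteq \R \subseteq \End A_C$. The ring $\R$ is simple exactly when $\J$ is $S$-simple.
\item The maps $D \mapsto \End {}_CA_D$ and $\J \mapsto A^{\J}$ are inverse order-reversing bijections between the simple rings $D$ with $C \subseteq D \subseteq A$ and the $S$-simple left coideal subrings of $S$.
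\end{enumerate}
\end{theorem}
\begin{proof}
(1) Regard $E = \End A_C \cong A \o A^*$ as an $A$-$C$-bimodule by $a \cdot f \cdot c = \lambda_a f \lambda_c$. It lies in $\T$, and by Theorem~\ref{th-sub} so do all its sub-bimodules. The functor $M \mapsto M^C = \Hom({}_AA_C,M)$ is represented by a projective generator, by Lemma~\ref{lem-closure}. It is therefore an equivalence onto the finite dimensional left $V$-modules. Since $E^C = S$, the two maps in the statement are inverse bijections between the left $V$-submodules of $S$ and the $A$-$C$-sub-bimodules of $E$.

If $\R$ is a ring containing $\lambda(A)$, the first equation in (\ref{eq: cop}) shows that $\R \cap S$ is a left coideal subring. If $\J$ is a left coideal subring, the second gives $\J\lambda(A) \subseteq \lambda(A)\J$, so $\lambda(A)\J$ is a ring. In the same way, these two equations match the ideals of $\R$ with the ideals $\mathcal{I}$ of $\J$ for which $\Delta(\mathcal{I}) \subseteq S \o_V \mathcal{I}$.

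(2) Let $D$ be a simple intermediate ring. By Theorem~\ref{th-sub} and Proposition~\ref{prop-prime}, $A_D$ is finitely generated projective. It is a generator since $D$ is simple. By Morita theory, $\End A_D$ is simple, and its commutant on $A$ consists of the right multiplications by $D$.

Conversely, let $\R$ be a simple ring between $\lambda(A)$ and $E$. Then $\R \in \T$, and $A$ is an $\R$-$C$-bimodule lying in $\T$. By Proposition~\ref{prop-prime}, ${}_{\R}A$ is a finitely generated projective generator. As $\lambda(A) \subseteq \R$, the commutant of $\R$ consists of the right multiplications by a subring $D \supseteq C$ of $A$. By Morita theory again, $D$ is simple and $\R = \End A_D$.

We compose this Jacobson-Bourbaki correspondence with (1). It remains to see that $D = A^{\J}$ when $\R = \lambda(A)\J$, which goes as in \cite[Theorem 5.3]{K1}. Clearly $D \subseteq A^{\J}$. If $x \in A^{\J}$, then $f(x) = f(1)x$ for all $f \in \R$. Replacing $f$ by $f\lambda_y$ gives $f(yx) = f(y)x$, so $x \in D$.
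\end{proof}

We call $B \| C$ \emph{irreducible} if ${}_CB_B$ is a simple bimodule. This is automatic when $B$ is a division ring. If $\T$ is semisimple, as it is for subfactors, then $C \in \add P$, and ${}_CB_B$ is semisimple by Proposition~\ref{prop-prime}. In that case irreducibility has its usual meaning, namely that $B^C$ is a division ring.

\begin{theorem}
\label{th-irr}
Suppose $B \| C$ is irreducible. Then every ring $D$ between $C$ and $B$ is simple, and $D \| C$ and $B \| D$ are finitely generated projective on both sides. The maps $D \mapsto \End {}_CA_D$ and $\J \mapsto A^{\J}$ are inverse anti-isomorphisms between the lattice of all rings from $C$ to $B$ and the lattice of all left coideal subrings of $S$ containing $\End {}_CA_B$.
\end{theorem}
\begin{proof}
If $I$ is a nonzero ideal of $D$, then $IB = B$ by irreducibility. So $D$ is prime, and the first assertions follow from Theorems~\ref{th-cat} and~\ref{th-sub} and Proposition~\ref{prop-prime}.

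Next we check that ${}_BB_C$ is simple. By Proposition~\ref{prop-prime}, a nonzero sub-bimodule has the form $Be$ with $e$ idempotent. Its right annihilator $(1-e)B$ is a proper sub-bimodule of ${}_CB_B$, so $e = 1$. The Morita equivalence $A \o_B -$ now shows that $A$ is a simple $(\End A_B)$-$C$-bimodule.

Let $\J \supseteq \End {}_CA_B$ be a left coideal subring. Then $\R = \lambda(A)\J$ contains $\End A_B$, so $IA = A$ for each nonzero ideal $I$ of $\R$. Thus $\R$ is prime, and it is simple by Proposition~\ref{prop-prime}. So $\J$ is $S$-simple, and Theorem~\ref{th-Gal} applies.
\end{proof}

\section{Application to the index, and a converse}

Our first application extends Jones' theorem \cite{J}, in the finite depth case, to every characteristic.

\begin{theorem}
\label{th-index}
For $B \| C$ as in Section~5, the index
$$ [B:C] = \lim_{n \to \infty} \bigl( \dim_k (B^{\o n})^C \bigr)^{1/n} $$
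exists and equals $d(B)$. It is an algebraic integer lying in $\{ 4\cos^2(\pi/m) : m \geq 3 \} \cup [4,\infty)$.
\end{theorem}
\begin{proof}
The additive function $\dim_k \Hom(P,M)$ on $\T$ lies between two positive multiples of $d(M)$. Moreover $M^C$ embeds in $\Hom(P,M) \cong (P \o M)^C$. Finally, $P \in \add B^{\o t}$ for some $t$, by (\ref{eq: add}) and because $B^{\o j}$ is a summand of $B^{\o (j+1)}$ for $j \geq 1$. These three facts show that the limit is $d(B)$. By (\ref{eq: reg}) it is an eigenvalue of an integer matrix, and $d(B) \geq d(C) = 1$.

Let $x = \sqrt{d(B)}$. Put $\T_0 = \T$, and let $\T_1$ be the category of $C$-$B$-bimodules lying in $\T$. Let $F_0 = - \o B$ and let $F_1$ be restriction, with subscripts read modulo $2$. These exact functors are adjoint on both sides, by the Frobenius property. Define $\delta = d$ on $\T_0$ and $\delta = d/x$ on $\T_1$, so that each $F_j$ multiplies $\delta$ by $x$.

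Put $W_{-1} = 0$ and $W_0 = C$. Let $W_{j+1}$ be the cokernel of the map $W_{j-1} \to F_jW_j$, which for $j \geq 1$ is adjoint to the quotient map $F_{j-1}W_{j-1} \to W_j$. Write $\delta_j = \delta(W_j)$. For $K \subseteq W_j$, let $K^+$ be the image of $F_jK$ in $W_{j+1}$. We claim that, as long as $W_0,\ldots,W_j$ are nonzero,
\begin{equation}
\label{eq: refl}
\delta_{j+1} = x\delta_j - \delta_{j-1}, \qquad \delta(K^+) \geq \delta(K)\, \delta_{j+1}/\delta_j.
\end{equation}
This is clear for $j = 0$. For $j \geq 1$, the kernel $K'$ of $W_{j-1} \to F_jW_j$ has $(K')^+ = 0$, so it is zero by induction. This gives the equation. The object $K_0 = W_{j-1} \cap F_jK$ satisfies $K_0^+ \subseteq K$, so $\delta(K_0) \leq \delta(K)\delta_{j-1}/\delta_j$ by induction. Since $\delta(K^+) = x\delta(K) - \delta(K_0)$, the inequality follows.

Suppose $x < 2$, and write $x = 2\cos\vartheta$ with $0 < \vartheta \leq \pi/3$. By (\ref{eq: refl}), $\delta_j = \sin((j+1)\vartheta)/\sin\vartheta$ up to and including the first $j$ for which this number is not positive. As $\delta_j \geq 0$, that $j$ satisfies $(j+1)\vartheta = \pi$.
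\end{proof}

We end by showing that there is no restriction on the category $\T$.

\begin{theorem}
\label{th-real}
Every finite tensor category $\mathcal{C}$ with $\End \mathbf{1} = k$ is monoidally equivalent to the category $\T$ of a finite depth Frobenius extension of central simple $k$-algebras with finite dimensional higher centralizers. In particular, Theorem~\ref{th-length} holds for the actions of every such $\mathcal{C}$.
\end{theorem}
\begin{proof}
The projective objects of $\mathcal{C}$ are injective, and they are closed under duals and under tensoring with arbitrary objects \cite[4.2.12, 6.1.3]{EGNO}. Let $G$ be the direct sum of the indecomposable projectives. By adjunction, $G \o M$ is a projective generator for each $M \neq 0$. Put
$$ F(X) = \varinjlim_{n \geq 1} \Hom(G^{\o n},G^{\o n} \o X), \qquad C = F(\mathbf{1}), $$
with the injective transition maps $f \mapsto G \o f$. Then $C$ is an algebra, and $F(X)$ is a bimodule by $c \cdot f \cdot c' = (c \o X)fc'$. If $0 \neq f \in \End G^{\o n}$, the image of $G \o f$ is a projective and injective generator. So $G \o f$ generates the unit ideal of $\End G^{\o (n+1)}$, and $C$ is simple.

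The functor $F$ is exact and faithful. For projective $M$ put $\Phi(M) = \varinjlim \Hom(G^{\o n} \o G,G^{\o n} \o M)$. The map
$$ \Phi(M) \o_C F(X') \to \Phi(M \o X'), \qquad m \o f \mapsto (m \o X')f, $$
is bijective for $M = G$, hence for all projective $M$. Taking $M = G \o X$ gives isomorphisms $F(X) \o_C F(X') \cong F(X \o X')$, which make $F$ monoidal.

By rigidity, $F$ is full once every $v \in F(X)^C$ comes from a morphism $\mathbf{1} \to X$. Say $v: H \to H \o X$ with $H = G^{\o n}$. Then $v$ commutes with $\End H$, and $H \o v$ commutes with $\End(H \o H)$. So there are natural transformations $\eta$ and $\eta'$ from the identity functor to $- \o X$ with $\eta_H = v$ and $\eta'_{H \o H} = H \o v$. Natural transformations of exact functors that agree on a projective generator are equal. Hence $\eta'_{H \o M} = H \o \eta_M$ for all $M$. In particular $\eta'_H = H \o \eta_{\mathbf{1}}$, and so $\eta'_M = M \o \eta_{\mathbf{1}}$ for all $M$. Thus $H \o v = H \o H \o \eta_{\mathbf{1}}$, as required.

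It follows that $C$ has center $k$, and that $F(G)$ is of finite type, with $P = F(G)$ and $\T \simeq \mathcal{C}$. The proof of Lemma~\ref{lem-closure}, with $Y = P$, shows that $\End P_C \cong P \o P^*$ is a Frobenius extension of $C$ of depth two. Its higher centralizers are hom-spaces of $\T$, and by (\ref{eq: add}) its category is again $\T$.
\end{proof}

\begin{example}
Outside the semisimple case, irreducibility in Theorem~\ref{th-irr} cannot be weakened to $B^C = k$. Let $\mathcal{C}$ be the category of representations of $S_3$ in characteristic $3$, and let $X$ be a nonsplit extension of the sign representation by the trivial one $X_0$. Then $B = \End F(X)_C$ is a simple Frobenius extension of $C$, with $B^C = \End X = k$. It has finite depth because $\mathcal{C}$ has finitely many indecomposables. The stabilizer of $F(X_0)$ in $B$ is an intermediate ring with a nonzero nilpotent ideal.
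\end{example}

We have not settled what happens if some higher centralizer is infinite dimensional. By Lemma~\ref{lem-rank}, for central $C$ this can occur only if $C^m_C$ maps onto $C^{m+1}_C$ for some $m$.

\begin{thebibliography}{EGNO}

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof and V.~Ostrik, New incompressible symmetric tensor categories in positive characteristic, \textit{Duke Math. J.} \textbf{172} (2023), 105--200.

\bibitem[BS]{BS} G.~B\"ohm and K.~Szlach\'anyi, Hopf algebroid symmetry of abstract Frobenius extensions of depth 2, \textit{Comm. Algebra} \textbf{32} (2004), 4433--4464.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski and T.~Zorman, Simple algebras and exact module categories, arXiv:2501.06629.

\bibitem[DRS]{DRS} P.~Dowbor, C.~M.~Ringel and D.~Simson, Hereditary artinian rings of finite representation type, Lecture Notes in Math. \textbf{832}, Springer, 1980, 232--241.

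\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \textit{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[G]{G} P.~Grzeszczuk, On $G$-systems and $G$-graded rings, \textit{Proc. Amer. Math. Soc.} \textbf{95} (1985), 348--352.

\bibitem[HY]{HY} T.~Hayashi and S.~Yamagami, Amenable tensor categories and their realizations as AFD bimodules, \textit{J. Funct. Anal.} \textbf{172} (2000), 19--75.

\bibitem[I]{I} M.~Izumi, Inclusions of simple $C^*$-algebras, \textit{J. Reine Angew. Math.} \textbf{547} (2002), 97--138.

\bibitem[J]{J} V.~F.~R.~Jones, Index for subfactors, \textit{Invent. Math.} \textbf{72} (1983), 1--25.

\bibitem[K1]{K1} L.~Kadison, Depth three towers and Jacobson-Bourbaki correspondence, arXiv:0706.1215.

\bibitem[K2]{K2} L.~Kadison, Finite depth and Jacobson-Bourbaki correspondence, arXiv:0707.3756.

\bibitem[KN]{KN} L.~Kadison and D.~Nikshych, Frobenius extensions and weak Hopf algebras, \textit{J. Algebra} \textbf{244} (2001), 312--342.

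\bibitem[KS]{KS} L.~Kadison and K.~Szlach\'anyi, Bialgebroid actions on depth two extensions and duality, \textit{Adv. Math.} \textbf{179} (2003), 75--121.

\bibitem[MY]{MY} A.~Masuoka and T.~Yanai, Hopf module duality applied to X-outer Galois theory, \textit{J. Algebra} \textbf{265} (2003), 229--246.

\bibitem[NV]{NV} D.~Nikshych and L.~Vainerman, A Galois correspondence for II$_1$ factors and quantum groupoids, \textit{J. Funct. Anal.} \textbf{178} (2000), 113--142.

\bibitem[Sk]{Sk} S.~Skryabin, Projectivity and freeness over comodule algebras, \textit{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2597--2623.

\bibitem[St]{St} J.~T.~Stafford, Non-holonomic modules over Weyl algebras and enveloping algebras, \textit{Invent. Math.} \textbf{79} (1985), 619--638.

\end{thebibliography}

\end{document}
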